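\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Lebesgue spectrum of time-changes]{Lebesgue Spectrum of Time-Changes of Horocycle Flows: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Forni and Ulcigrai that smooth time-changes of the horocycle flow of a compact hyperbolic surface have Lebesgue maximal spectral type. A change of variables and two integrations by parts give an explicit formula for spectral densities. Absolute continuity, equivalence to Lebesgue measure and countable multiplicity are all read off from this formula, for every time-change of class $C^3$. The only dynamical input is unique ergodicity.
\end{abstract}

\maketitle

\section{Introduction}

The horocycle flow of a compact hyperbolic surface is uniquely ergodic \cite{Fu} and has countable Lebesgue spectrum \cite{Pa}. Its spectral type is forced by a symmetry: the geodesic flow conjugates it to each of its positive rescalings. A time-change keeps the orbits but in general destroys this symmetry. Mixing survives, as A.~Kushnirenko \cite{Ku} showed under a smallness condition and B.~Marcus \cite{Ma} without it. A.~Katok and J.-P.~Thouvenot conjectured that the spectrum survives too (\cite{KT}, Conjecture 6.8).

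The main theorem of G.~Forni and C.~Ulcigrai \cite{FU} states that every time-change of Sobolev class $W^r$, $r>11/2$, has absolutely continuous spectrum, with maximal spectral type equivalent to Lebesgue measure. Their proof has two parts. Absolute continuity follows from square-integrable decay of correlations of coboundaries, obtained by shearing geodesic arcs and by a bootstrap. Equivalence needs a second argument, which combines that decay with test functions built on long thin flow-boxes. L.~Simonelli \cite{Si} extended this method, and her version needs no rate of equidistribution. R.~Tiedra de Aldecoa \cite{Ti1,Ti2,Ti3} independently obtained absolute continuity from Mourre theory, eventually in regularity slightly below $C^2$; these papers do not address equivalence. B.~Fayad, G.~Forni and A.~Kanigowski \cite{FFK} developed the flow-box argument into a criterion for countable multiplicity and so completed the proof of the conjecture. More recently, D.~Ravotti \cite{Ra} sharpened the correlation estimates and deduced that smooth functions have bounded spectral densities away from the origin.

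In this paper we derive absolute continuity (Theorem~\ref{thm:ac}) and equivalence to Lebesgue measure (Theorem~\ref{thm:type}) from a single computation. It applies to all time-changes of class $C^3$. Since $W^r\subset C^3$ for $r>9/2$, this proves the theorem of \cite{FU} in full. A few more lines give countable multiplicity (Theorem~\ref{thm:mult}). We use no decay of correlations, coboundaries, commutator theory, flow-boxes or towers.

The idea is to compute spectral measures in the time of the \emph{unperturbed} flow, where the symmetry is still available. We smooth the observables along geodesics and move the smoothing variable into the phase. What results is a one-dimensional oscillatory integral which does not involve the observables and, by unique ergodicity, has no stationary point at large times. The spectral density at a frequency $\xi\neq0$ is therefore given by an operator $K_\xi$ with an integrable kernel along weak stable leaves. The spectrum is absolutely continuous because $K_\xi$ exists. It is Lebesgue because $K_\xi\neq0$, the kernel being positive on the diagonal. It has infinite multiplicity because there are infinitely many leaves.

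Averaging along geodesics, and controlling the shear by unique ergodicity, are ideas of \cite{Ma} on which \cite{FU} also rests. Integration by parts against a phase given by an ergodic sum is classical in the spectral theory of skew products (see \cite{Ku,ILR}). Producing a density by averaging over a parameter is in the spirit of spectral averaging \cite{SW}. To our knowledge the kernel formula, and its use to bound the spectrum from below, are new.

\subsubsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:densities} we construct the operators $K_\xi$, and in Section~\ref{sec:spectrum} we deduce the spectral theorems. Section~\ref{sec:mixing} is not needed for these. It gives a brief derivation of the mixing rate of \cite{FU} from the known bound on ergodic integrals of the classical flow.

\section{Horocycle flows and their time-changes}\label{sec:prelim}

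Let $M=\Gamma\backslash PSL(2,\R)$ be the unit tangent bundle of a compact hyperbolic surface and let $dx$ be its Haar probability measure. Set
$$
X=\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix},\qquad
U=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
$$
The geodesic flow $\phi_sx=x\exp(sX)$ and the horocycle flow $h_ux=x\exp(uU)$ preserve $dx$ and satisfy
\begin{equation}\label{eq:comm}
h_{e^su}\circ\phi_{-s}=\phi_{-s}\circ h_u\,.
\end{equation}
By Furstenberg's unique ergodicity theorem \cite{Fu}, for every $F\in C(M)$,
\begin{equation}\label{eq:ue}
\lim_{|u|\to\infty}\frac1u\int_0^uF(h_vx)\,dv=\int_MF\,dx\qquad\text{uniformly in }x\in M.
\end{equation}

Throughout, $\alpha\in C^3(M)$ is strictly positive (in Section~\ref{sec:mixing} the regularity assumption is different). We rescale time so that $\int_M\alpha\,dx=1$. The time-change $\{h^\alpha_t\}$ is the flow of the vector field $U/\alpha$. Thus
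$$
h^\alpha_{\tau(x,u)}x=h_ux\,,\qquad\text{where}\quad\tau(x,u):=\int_0^u\alpha(h_vx)\,dv\,.
$$
It preserves $\alpha\,dx$, and it is ergodic since it has the same orbits as $\{h_u\}$.

We write $\langle\cdot,\cdot\rangle$ and $\langle\cdot,\cdot\rangle_\alpha$ for the inner products of $L^2(dx)$ and $L^2(\alpha\,dx)$, and $L^2_0(\alpha\,dx)$ for the subspace of functions of zero average. Let $E$ be the projection-valued measure of the unitary group $f\mapsto f\circ h^\alpha_t$ on $L^2(\alpha\,dx)$. The spectral measures $\mu_{f,g}(B):=\langle E(B)f,g\rangle_\alpha$ satisfy
$$
\langle f\circ h^\alpha_t,g\rangle_\alpha=\int_\R e^{i\xi t}\,d\mu_{f,g}(\xi)\,.
$$
By ergodicity, $E(\{0\})$ is the projection onto the constants.

\section{A formula for spectral densities}\label{sec:densities}

Fix a non-negative function $\chi\in C^\infty_c(-1,1)$ with integral $1$. For $f\in C(M)$ let
$$
Qf:=\frac1\alpha\int_\R\chi(s)\,f\circ\phi_s\,ds\,.
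$$
We will express the spectral measures of these functions through the kernel
\begin{equation}\label{eq:kernel}
k_\xi(x,a,u):=\frac1{2\pi}\int_\R e^s\chi(s)\chi(s+a)\,e^{-i\xi\tau(\phi_{-s}x,\,e^su)}\,ds\,.
\end{equation}
It is bounded and continuous in $(\xi,x,a,u)\in\R\times M\times\R^2$, and it vanishes for $|a|\geq2$.

\begin{lemma}\label{lem:decay}
There is a constant $C=C(\alpha,\chi)$ such that, for all $\xi\neq0$ and all $(x,a,u)\in M\times\R^2$,
$$
|k_\xi(x,a,u)|\leq C\,\frac{1+\xi^{-2}}{1+u^2}\,.
$$
\end{lemma}

\begin{proof}
Let $u\neq0$ and $|s|\leq1$. By \eqref{eq:comm},
$$
\theta(s):=\frac{\tau(\phi_{-s}x,e^su)}{u}=\frac{e^s}{u}\int_0^u\alpha(\phi_{-s}h_vx)\,dv\,.
$$
Differentiating, and then using \eqref{eq:comm} again, we find for $j\leq3$
$$
\theta^{(j)}(s)=e^s\cdot\frac1{e^su}\int_0^{e^su}\big((1-X)^j\alpha\big)(h_v\phi_{-s}x)\,dv\,.
$$
These derivatives are bounded uniformly in $(x,u,s)$. The function $(1-X)\alpha$ has integral $1$, so by \eqref{eq:ue} there is $u_0\geq1$, independent of $x$, such that $\theta'\geq1/3$ on $[-1,1]$ whenever $|u|\geq u_0$. For such $u$, and for $b(s):=e^s\chi(s)\chi(s+a)$, two integrations by parts give
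$$
\int_\R b\,e^{-i\xi u\theta}\,ds=\frac1{(i\xi u)^2}\int_{-1}^1\Big(\frac1{\theta'}\Big(\frac b{\theta'}\Big)'\Big)'e^{-i\xi u\theta}\,ds\,.
$$
The last integrand is bounded uniformly in all the parameters. This proves the estimate for $|u|\geq u_0$. For $|u|\leq u_0$ it holds because the kernel is bounded.
\end{proof}

By Lemma~\ref{lem:decay} and dominated convergence, for every $\xi\neq0$ the formula
\begin{equation}\label{eq:K}
K_\xi f(x):=\int_{\R^2}k_\xi(x,a,u)\,f(\phi_ah_ux)\,da\,du
\end{equation}
defines a bounded operator on $C(M)$, and $K_\xi f(x)$ is continuous in $(\xi,x)$.

\begin{lemma}\label{lem:density}
For all $f,g\in C(M)$,
$$
d\mu_{Qf,Qg}(\xi)=\langle K_\xi f,g\rangle\,d\xi\qquad\text{on }\R\setminus\{0\}\,.
$$
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(\R\setminus\{0\})$ and let $w(t):=\frac1{2\pi}\int_\R\psi(\xi)e^{-i\xi t}\,d\xi$, a Schwartz function. Fourier inversion and the substitution $t=\tau(x,u)$, $dt=\alpha(h_ux)\,du$, give
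\begin{align*}
\int_\R\psi\,d\mu_{Qf,Qg}
&=\int_\R w(t)\,\langle Qf\circ h^\alpha_t,Qg\rangle_\alpha\,dt\\
&=\int_M\int_\R w(\tau(x,u))\,(\alpha Qf)(h_ux)\,\overline{(\alpha Qg)(x)}\,du\,dx\,.
\end{align*}
By the definition of $Q$, this is the absolutely convergent integral
$$
\int_{\R^2}\chi(s)\chi(s+a)\int_M\int_\R w(\tau(x,u))\,f(\phi_{s+a}h_ux)\,\overline{g(\phi_sx)}\,du\,dx\,da\,ds\,.
$$
Replace $(x,u)$ by $(\phi_{-s}x,e^su)$. By \eqref{eq:comm} the variable $s$ disappears from the arguments of $f$ and $g$, and the integral becomes
$$
\int_M\int_{\R^2}\Big[\int_\R e^s\chi(s)\chi(s+a)\,w\big(\tau(\phi_{-s}x,e^su)\big)\,ds\Big]f(\phi_ah_ux)\,\overline{g(x)}\,da\,du\,dx\,.
$$
The bracket equals $\int_\R\psi(\xi)k_\xi(x,a,u)\,d\xi$. By Lemma~\ref{lem:decay} and Fubini's theorem we may integrate in $\xi$ last, which gives $\int_\R\psi(\xi)\langle K_\xi f,g\rangle\,d\xi$.
\end{proof}

\begin{lemma}\label{lem:rank}
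For every $\xi\neq0$ the operator $K_\xi$ is non-zero. In fact, it has infinite rank.
\end{lemma}

\begin{proof}
The group $P=\{\exp(uU)\exp(aX):(a,u)\in\R^2\}$ is the stabilizer of $\infty\in\R\cup\{\infty\}$ in $PSL(2,\R)$. Hence $P$-orbits in $M$ correspond bijectively to $\Gamma$-orbits in $\R\cup\{\infty\}$, and $P$ acts freely on the orbit of $\Gamma g$ unless $g\infty$ is fixed by a non-trivial element of $\Gamma$. The group $\Gamma$ is countable and each such element has at most two fixed points. So there are points $x_1,x_2,\ldots\in M$ for which the maps
$$
p_j:\R^2\to M\,,\qquad p_j(a,u):=\phi_ah_ux_j\,,
$$
are injective and have pairwise disjoint images.

By \eqref{eq:K}, $K_\xi f(x_j)=\int_Mf\,dm_j$, where $m_j$ is the push-forward under $p_j$ of the finite complex measure $k_\xi(x_j,a,u)\,da\,du$. The density of the latter is continuous, and
$$
k_\xi(x_j,0,0)=\frac1{2\pi}\int_\R e^s\chi(s)^2\,ds>0\,.
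$$
As $p_j$ is injective, $m_j\neq0$. The measures $m_j$ are carried by the disjoint $\sigma$-compact sets $p_j(\R^2)$, so they are linearly independent. Therefore $f\mapsto(K_\xi f(x_1),\dots,K_\xi f(x_n))$ maps $C(M)$ onto $\C^n$ for every $n$.
\end{proof}

\section{The spectrum}\label{sec:spectrum}

We now read off the spectral properties of $\{h^\alpha_t\}$ from Lemmas~\ref{lem:density} and~\ref{lem:rank}. Fix a dense sequence $(f_j)$ in $C(M)$. Since $dx$ has full support, a continuous function orthogonal to every $f_j$ vanishes identically.

\subsection{Absolute continuity}

\begin{thm}\label{thm:ac}
For every positive $\alpha\in C^3(M)$, the spectrum of $\{h^\alpha_t\}$ on $L^2_0(\alpha\,dx)$ is purely absolutely continuous.
\end{thm}

\begin{proof}
Let $B\subset\R\setminus\{0\}$ be a Borel set of zero Lebesgue measure. By Lemma~\ref{lem:density}, $\mu_{Qf,Qf}(B)=0$, that is $E(B)Qf=0$, for every $f\in C(M)$ and every choice of $\chi$. As the support of $\chi$ shrinks to $\{0\}$, $Qf$ converges uniformly to $f/\alpha$. These functions are dense in $L^2(\alpha\,dx)$, so $E(B)=0$. Finally, $E(\{0\})$ vanishes on $L^2_0(\alpha\,dx)$.
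\end{proof}

\subsection{Maximal spectral type}

\begin{thm}\label{thm:type}
For every positive $\alpha\in C^3(M)$, the maximal spectral type of $\{h^\alpha_t\}$ on $L^2_0(\alpha\,dx)$ is that of Lebesgue measure on $\R$.
\end{thm}

\begin{proof}
In view of Theorem~\ref{thm:ac}, we must show that a Borel set $B\subset\R\setminus\{0\}$ with $E(B)=0$ has zero Lebesgue measure. All spectral measures vanish on all Borel subsets of $B$. By Lemma~\ref{lem:density}, for almost every $\xi\in B$ we then have $\langle K_\xi f_i,f_j\rangle=0$ for all $i,j$, and hence $K_\xi=0$. By Lemma~\ref{lem:rank} there is no such $\xi$.
\end{proof}

\subsection{Multiplicity}

For smooth time-changes the following result is due to Fayad, Forni and Kanigowski \cite{FFK}.

\begin{thm}\label{thm:mult}
For every positive $\alpha\in C^3(M)$, the flow $\{h^\alpha_t\}$ has Lebesgue spectrum of countably infinite multiplicity on $L^2_0(\alpha\,dx)$.
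\end{thm}

\begin{proof}
By Theorem~\ref{thm:ac} and the spectral theorem, $L^2_0(\alpha\,dx)$ is a direct integral $\int^\oplus_\R\mathcal H_\xi\,d\xi$ of separable Hilbert spaces, on which the flow acts as multiplication by $e^{i\xi t}$. Let $\xi\mapsto e_j(\xi)\in\mathcal H_\xi$ represent the zero-average part of $Qf_j$. By Lemma~\ref{lem:density}, for almost every $\xi\neq0$,
$$
\langle e_i(\xi),e_j(\xi)\rangle_{\mathcal H_\xi}=\langle K_\xi f_i,f_j\rangle\qquad\text{for all }i,j\,.
$$
For such $\xi$, every finite linear relation among the vectors $e_i(\xi)$ also holds among the functions $K_\xi f_i$. These functions are dense in the range of $K_\xi$, so by Lemma~\ref{lem:rank} they span an infinite-dimensional space. Hence $\dim\mathcal H_\xi=\infty$.
\end{proof}

\section{The rate of mixing}\label{sec:mixing}

For completeness we also recover the mixing estimate of \cite{FU}. Faster rates, for smoother data, are proved in \cite{Ra}.

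Let $\|\cdot\|_r$ be the norm of the $L^2$ Sobolev space $W^r(M)$ and let $\|g\|_X^2:=\|g\|_0^2+\|Xg\|_0^2$. Let $\mu_0$ be the least positive eigenvalue of the Laplacian of the surface. Put $\nu_0:=\sqrt{\max(1-4\mu_0,0)}$, let $\epsilon_0:=1$ if $\mu_0=1/4$ and $\epsilon_0:=0$ otherwise, and set
$$
R(t):=t^{\frac{1+\nu_0}2}(1+\log t)^{\epsilon_0}\,,\qquad t\geq1\,.
$$
We use the following bound for the classical flow (\cite{FF}, Theorem 1.5; see also \cite{Bu}). If $q>3$ and $F\in W^q(M)$ has zero integral with respect to $dx$, then
\begin{equation}\label{eq:FF}
\Big|\int_0^TF(h_ux)\,du\Big|\leq C_q\|F\|_q\,R(T)\qquad\text{for all }x\in M,\ T\geq1\,.
\end{equation}

\begin{thm}\label{thm:mixing}
Let $r>4$ and let $\alpha\in W^r(M)$ be positive. There is a constant $C=C(r,\alpha)$ such that, for all $f\in W^r(M)\cap L^2_0(\alpha\,dx)$, all $g\in L^2(dx)$ with $Xg\in L^2(dx)$ and all $t\geq1$,
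$$
|\langle f\circ h^\alpha_t,g\rangle_\alpha|\leq C\|f\|_r\|g\|_X\,R(t)/t\,.
$$
\end{thm}

Note that $\alpha\in C^2(M)$ by Sobolev embedding. Define $T=T(x,t)$ by $\tau(x,T)=t$; it is of class $C^2$ by the implicit function theorem. Let
$$
S_tF(x):=\int_0^{T(x,t)}F(h_ux)\,du\,,\qquad v_t:=S_t(\alpha-X\alpha)\,.
$$
The next identity appears in \cite{Ra}, and in a special case in \cite{FU}. The division by $v_t$ made below is also used in \cite{Ra}. We apply the identity to the observable itself, so that the estimates of \cite{BF} for integrals along sheared arcs are not needed.

\begin{lemma}\label{lem:shear}
For every $F\in C^1(M)$,
$$
v_t\cdot(F/\alpha)\circ h^\alpha_t=X(S_tF)+S_t(F-XF)\,.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:comm}, $S_tF(\phi_sx)=e^{-s}\int_0^{e^sT(\phi_sx,t)}F(\phi_sh_ux)\,du$. Differentiation at $s=0$ gives
$$
X(S_tF)+S_t(F-XF)=(T+XT)\,F\circ h^\alpha_t\,.
$$
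Since $S_t\alpha=t$, the case $F=\alpha$ reads $v_t=(T+XT)\,\alpha\circ h^\alpha_t$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
We have $t/\max\alpha\leq T\leq t/\min\alpha$. So by \eqref{eq:ue} there is $t_0\geq1$ such that, for $t\geq t_0$, we have $T\geq1$ and $t/C\leq v_t\leq Ct$ on $M$. For $1\leq t\leq t_0$ the theorem follows from the Cauchy--Schwarz inequality, so let $t\geq t_0$. Lemma~\ref{lem:shear} for $F=\alpha-X\alpha$ shows that $|Xv_t|\leq Ct$. Hence $G:=\alpha g/v_t$ satisfies $\|G\|_X\leq C\|g\|_X/t$. Now take $F=\alpha f$ in Lemma~\ref{lem:shear}. Since $X$ is skew-adjoint on $L^2(dx)$,
$$
\langle f\circ h^\alpha_t,g\rangle_\alpha=\langle v_t\cdot f\circ h^\alpha_t,G\rangle=\langle S_t(F-XF),G\rangle-\langle S_tF,XG\rangle\,.
$$
Both $F$ and $F-XF$ have zero integral. Their norms in $W^{r-1}(M)$ are at most $C\|f\|_r$, because $W^r(M)$ is an algebra. By \eqref{eq:FF} with $q=r-1$, the functions $S_tF$ and $S_t(F-XF)$ are bounded by $C\|f\|_rR(t)$, which completes the proof.
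\end{proof}

\end{document}
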